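\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\head}[1]{\par\vspace{8mm}\centerline{\large\bfseries #1}\nopagebreak}
\newcommand{\num}[1]{\par\vspace{3mm}\noindent\textbf{#1}}
\newcommand{\eop}{\hfill$\square$\par}

\begin{document}

\centerline{\large\bfseries STEENROD OPERATIONS AND THE JONES MAP:}
\vspace{1mm}
\centerline{\large\bfseries A SHORT PROOF.}

\vspace{4mm}
\noindent\rule{\textwidth}{0.2mm}

\vspace{2mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
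\end{center}
\noindent\textbf{Abstract.} {\small A theorem of Bitjong Ndombol and Thomas says that the mod $p$ cochain algebra of a space has an essentially unique natural $\pi$-$shc$ structure, and that the Jones map turns the resulting operations on Hochschild homology into the Steenrod operations of the free loop space. We derive it from one elementary form of the acyclic model theorem. The idea is to cut the circle open. Once the free loop space is replaced by the homotopy equalizer of two maps, the universal example is an interval, and the comparison reduces to a check in degree zero on a two-point space.}

\noindent\rule{\textwidth}{0.2mm}

\vspace{3mm}
\num{Introduction.}

Fix a prime $p$, let $\pi$ be the cyclic group of order $p$, and write $N^*X$ for the normalized mod $p$ singular cochains of a pointed space $X$. Jones \cite{Jo} related the Hochschild complex of this algebra to the free loop space $LX$ by a natural map
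\[ J:\CC N^*X\longrightarrow N^*LX . \]
It is a quasi-isomorphism when $X$ is 1-connected with mod $p$ homology of finite type. (The last hypothesis is implicit in \cite{Jo}; see \cite{U}.) The cohomology of the target has Steenrod operations, which raises a question:

\vspace{2mm}
\emph{What structure on the algebra $N^*X$ produces these operations on $HH_*N^*X$?}

\vspace{2mm}
\noindent Bitjong Ndombol and Thomas \cite{NT} answered it with the notion of a $\pi$-$shc$ algebra, recalled in 1.3. This note gives a short proof of their main result, Theorem B below. Theorem A provides the operations to which it refers.

\num{Theorem A.} \emph{The Hochschild homology of a $\pi$-$shc$ algebra has operations $Sq^i$ of degree $i$ if $p=2$, and $\beta^\varepsilon P^i$ of degree $2i(p-1)+\varepsilon$ if $p>2$ $(i\in\mathbb Z$, $\varepsilon=0,1)$. They are natural for strict $\pi$-$shc$ homomorphisms, they vanish on $1$ for $i\neq0$, and}
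\[
Sq^ix=\begin{cases}0&i>|x|\\ x^2&i=|x|,\end{cases}
\qquad
\beta^\varepsilon P^ix=\begin{cases}0&2i+\varepsilon>|x|\\ x^p&2i=|x|,\ \varepsilon=0.\end{cases}
\]

\num{Theorem B.} \emph{1) Munkholm's $shc$ structure on $N^*X$ extends to a $\pi$-$shc$ structure natural in $X$. The structural maps of any two natural $\pi$-$shc$ structures are joined by a natural $\pi$-equivariant derivation homotopy.}

\emph{2) For each such structure and every space $X$, the map $HJ:HH_*N^*X\to H^*LX$ is multiplicative and carries the operations of Theorem A to the Steenrod operations. In particular, the Jones isomorphism of a 1-connected space identifies the two families of operations.}

\vspace{3mm}
The same proof covers the bar construction $B$ and the based loop space.

\num{Theorem C.} \emph{For every $X$, the canonical maps $N^*X\xrightarrow{\iota}\CC N^*X\xrightarrow{\rho}BN^*X$ and the map $\bar J:BN^*X\to N^*\Omega X$ induced by $J$ commute with the operations in cohomology.}

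\vspace{3mm}
One would like to prove B.2 by saying that two natural maps to $N^*LX$ which agree on the unit are homotopic. This is false: compose $J$ with the self-map of $LX$ that makes each loop constant. The trouble is that the universal loop lives in the circle. We therefore consider two maps $f,g:Y\toto X$ and the space of paths from $f(y)$ to $g(y)$, $y\in Y$. Every construction in Theorem B extends to this setting, where the universal example is the interval and acyclic models apply.

The closest earlier work is \cite{NT}, together with \cite{BT} for the product. Homotopy equalizers were studied through coHochschild complexes with coefficients by Hess, Parent and Scott \cite{HPS}; here they serve to obtain uniqueness. Ungheretti \cite{U} filled a gap in the construction of $J$, and we use the corrected map in the form given by McGowan, Naef and O'Callaghan \cite{MNO}. Lemma A.1 is a variant of the method of Eilenberg and Mac Lane \cite{EM}, close to the acyclicity of the complex of natural cochain operations \cite{D,HS}. Building twisting cochains by induction over models goes back to Brown \cite{Br}. There are related results for operations defined by an $E_\infty$ structure: see \cite{CT,GTZ} for free loops and \cite{F,Mo} for based loops.

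We use no operads and no model categories. We also avoid the $shc$ structure on $\Hom(W,A)$, the comparison map $\phi_A$ and the equivariant acyclic model theorem of \cite{NT}, and we assume no result of that paper. Besides standard facts on bar constructions, the inputs are those needed to state the theorem: Munkholm's $shc$ structure \cite{Mu} and the definition of Steenrod operations \cite{Ma}. Jones' theorem is needed only for the word ``isomorphism''.

Two differences from \cite{NT} should be pointed out. The formula for $\phi_A$ given there is not a chain map; 1.6 explains why our definition of the operations is the intended one. Also, Theorem A of \cite{NT} asserts the Cartan formula for all $\pi$-$shc$ algebras. For cochain algebras it follows from Theorem B whenever $HJ$ is injective, but in general it fails (Example 3.2).

\vspace{2mm}
The plan is:

\S1 -- Proof of Theorem A.

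\S2 -- Proof of Theorem B.

\S3 -- Theorem C and the Cartan formula.

Appendix A -- Acyclic models.

\head{\S1 -- Proof of Theorem A.}

\num{1.1 Preliminaries.} The ground field is $\kk=\mathbb F_p$. Differentials raise degrees, lower degree $i$ means upper degree $-i$, and $K^\vee=\Hom(K,\kk)$. An \emph{algebra} is a unital associative differential graded algebra. If $A$ is augmented, with augmentation ideal $\bar A$, then $\alpha:\Omega BA\to A$ denotes the natural quasi-isomorphism from the cobar-bar construction. The chain map $a\mapsto\langle[a]\rangle$ is a section of $\alpha$ over $\bar A$ \cite{Mu}.

Throughout, $G$ is a group permuting the factors of $n$-fold tensor powers, and $W$ is a free resolution of $\kk$ over $\kk[G]$. Only two cases occur:
\begin{itemize}
\item $G=\pi$, $n=p$, and $W$ is the standard resolution with its Alexander--Whitney diagonal;
\item $G=1$, $n$ is arbitrary, and $W=\kk$.
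\end{itemize}
Thus $W$ is a coassociative $G$-coalgebra with counit $\epsilon$, and $W_0=\kk[G]e_0$ with $e_0$ group-like. The functor $W\otimes_G-$ preserves quasi-isomorphisms, as one sees by filtering by the degree in $W$.

Let $A^W=\Hom(W,A)$ be the convolution algebra, with $G$ acting through $W$. The counit gives an equivariant quasi-isomorphism of algebras $j:A\to A^W$. Evaluation at $e_0$ is an algebra map $\ev:A^W\to A$ with $\ev\circ j=\id$.

A derivation homotopy between two algebra maps $R\to R'$ amounts to an algebra map $R\to N^*(\Delta[1])\otimes R'$ with these two ends, where $\Delta[1]$ is the simplicial interval. Both end maps are left inverse to the quasi-isomorphism $R'\to N^*(\Delta[1])\otimes R'$. Hence \emph{a functor which inverts quasi-isomorphisms identifies homotopic maps}. The same holds equivariantly.

\num{1.2 Parallel pairs.} Let $P=(f,g:A\toto M)$ be a parallel pair of algebra maps. The complexes $M\otimes A^{\otimes q}$ form a simplicial object. Its first face replaces $a_0\otimes a_1$ by $a_0f(a_1)$, its inner faces multiply neighbours, and its last face moves $a_q$ to the front, with the Koszul sign, to form $g(a_q)a_0$. Its normalized total complex is the Hochschild complex
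\[ \CC P=\bigoplus_{q\ge0}s^q\,\CC_qP,\qquad \CC_qP=M\otimes(A/\kk)^{\otimes q},\qquad d=d'+b . \]
Here $s$ lowers degrees by one, $d'$ is $(-1)^q$ times the internal differential, and $b$ is the alternating sum of the faces. We call $q$ the \emph{length}. An algebra $A$ is identified with the pair $(\id,\id)$, which gives the usual $\CC A$ and $HH_*A=H\CC A$. For augmented $A$ we identify $A/\kk$ with $\bar A$.

The functor $\CC$ preserves quasi-isomorphisms (filter by length), and $M$ is a natural subcomplex of $\CC P$. The Eilenberg--Zilber shuffle map $\sh:\CC P\otimes\CC P'\to\CC(P\otimes P')$ is a natural, associative and symmetric chain map. Here and below, constructions on algebras are applied to both members of a pair.

\num{1.3 Structural maps.} A \emph{$G$-structure} on an augmented algebra $A$ is an equivariant algebra map
\[ \kappa:\Omega B(A^{\otimes n})\longrightarrow A^W \]
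such that $H(\ev\kappa)\circ(H\alpha)^{-1}$ is the $n$-fold product of $HA$. A $G$-structure on a parallel pair of augmented algebras consists of $G$-structures on $A$ and $M$ commuting with $f$ and $g$.

An \emph{$shc$ algebra} \cite[4.1]{Mu} is an augmented algebra with an algebra map $\mu:\Omega B(A^{\otimes2})\to\Omega BA$ which extends the product and is unital, homotopy associative and homotopy commutative. Its iterates are $\mu^{(2)}=\mu$ and
\[ \mu^{(n+1)}=\mu\circ\Omega B(\id\otimes\alpha\mu^{(n)})\circ\chi , \]
where $\chi:\Omega B(A\otimes R)\to\Omega B(A\otimes\Omega BR)$ is the natural algebra map of \cite[2.2]{Mu}, which satisfies $(\id\otimes\alpha)\alpha\chi=\alpha$. So, once quasi-isomorphisms are inverted,
\begin{equation}\label{iter}
\alpha\mu^{(n+1)}\alpha^{-1}=(\alpha\mu\alpha^{-1})\circ(\id\otimes\alpha\mu^{(n)})\circ(\id\otimes\alpha)^{-1}.
\end{equation}
In particular $\alpha\mu^{(n)}$ is a $G$-structure for $G=1$.

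A \emph{$\pi$-$shc$ algebra} \cite[1.6]{NT} is an $shc$ algebra with a $\pi$-structure $\kappa$, the \emph{structural map}, such that $\ev\kappa$ and $\alpha\mu^{(p)}$ are derivation homotopic. A strict $\pi$-$shc$ homomorphism is a map of augmented algebras which commutes with $\mu$ up to derivation homotopy and with $\kappa$ up to equivariant derivation homotopy.

\num{1.4 The map $\Theta$.} A $G$-structure on $P$ gives equivariant chain maps
\begin{equation}\label{zig}
(\CC P)^{\otimes n}\xrightarrow{\ \sh\ }\CC(P^{\otimes n})\xleftarrow{\ \CC\alpha\ }\CC\Omega B(P^{\otimes n})\xrightarrow{\ \CC\kappa\ }\CC(P^W)\xleftarrow{\ \CC j\ }\CC P ,
\end{equation}
in which the backward arrows are quasi-isomorphisms. Apply $W\otimes_G-$, follow with $\epsilon\otimes\id:W\otimes_G\CC P\to\CC P$, and take cohomology. This defines
\[ \Theta:H\big(W\otimes_G(\CC P)^{\otimes n}\big)\longrightarrow H\CC P . \]
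Since $\ev\circ j=\id$, the map $\Theta(e_0\otimes-)$ is the map $\Theta$ attached to $\ev\kappa$ and the trivial group. Restricting \eqref{zig} to length zero therefore gives
\begin{equation}\label{zero}
\Theta(e_0\otimes a_1\otimes\dots\otimes a_n)=a_1\cdots a_n\quad\text{for cocycles }a_1,\dots,a_n\in M\subset\CC P .
\end{equation}
For an $shc$ algebra, the product of $HH_*A$ is by definition the map $\Theta$ attached to $\alpha\mu$ \cite{BT}.

\num{1.5 End of the proof of Theorem A.} Let $G=\pi$. Let $e_i\in W_i$ be the images of the usual generators of the periodic resolution under a comparison map, with $e_i=0$ for $i<0$. For a cohomology class $x$ of a complex $K$, the class $e_i\otimes x^{\otimes p}\in H(W\otimes_\pi K^{\otimes p})$ does not depend on the cocycle representing $x$ \cite[\S\S1--2]{Ma}. For $x\in H^m\CC P$ put $D_ix=\Theta(e_i\otimes x^{\otimes p})$ and
\begin{equation}\label{ops}
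Sq^ix=D_{m-i}\,x,\qquad \beta^\varepsilon P^ix=\nu(i,m)\,D_{(m-2i)(p-1)-\varepsilon}\,x .
\end{equation}
The $\nu(i,m)\in\kk^\times$ are the normalizing constants of \cite[\S5]{Ma}, and $\nu(i,2i)=1$. As in \cite{Ma}, $\beta P^i$ is a single symbol; on the cohomology of a space it is $P^i$ followed by the Bockstein.

Now let $A$ be a $\pi$-$shc$ algebra. Naturality follows from the last paragraph of 1.1, applied to the functor $H(W\otimes_\pi\CC-)$. The vanishing for large $i$ holds because the index in \eqref{ops} is then negative. All arrows of \eqref{zig} preserve $1$, so $D_i1=\epsilon(e_i)=0$ for $i>0$. Finally, $D_0$ may be computed from $\ev\kappa$, hence from the homotopic map $\alpha\mu^{(p)}$. By \eqref{iter} and the naturality and associativity of $\sh$, this gives $D_0x=x(x(\cdots x))=x^p$. \eop

\num{1.6 Remark.} In \cite[1.7--1.8]{NT} the inverse of $\CC j$ is replaced by an equivariant map $\phi_A:\CC(A^W)\to\Hom(W,\CC A)$, followed by evaluation. That map satisfies $\phi_A\circ\CC j=j$. An equivariant \emph{chain} map with this property is the same thing as an extension of $\epsilon\otimes\id$ along the injective quasi-isomorphism $W\otimes_\pi\CC j$. So such chain maps exist, and every one of them gives our $\Theta$. The explicit formula of \cite{NT} is not a chain map, however. For $A=\kk$ it is the projection $\CC(\kk^W)\to\kk^W$ onto length zero, which could be a chain map only if $\kk^W$ were commutative.

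\head{\S2 -- Proof of Theorem B.}

\vspace{3mm}
Spaces and maps are pointed. We write $K_+$ for $K$ with a disjoint base point, and $S^0=\{v\}_+$. The appendix, which is independent of the rest of the paper, is used throughout.

\num{2.1 Twisting cochains.} Let $A=N^*X$ and consider the differential coalgebra
\[ C(X)=W\otimes_GB(A^{\otimes n})=\bigoplus_{q\ge0}C_q(X), \]
graded by bar length. The natural linear maps $C(X)\to N^*X$ form an algebra $R=\prod_qR_q$ under convolution, with $R_qR_{q'}\subset R_{q+q'}$. Its differential is $D=D'+D''$, where $D'$ preserves $q$ and $D''$ raises it by one.

We use the usual description of maps out of a cobar construction and of their homotopies \cite[\S1]{Mu}, together with $\Hom_G(B,A^W)=\Hom(W\otimes_GB,A)$. It reads as follows.
\begin{itemize}
\item Natural equivariant algebra maps $\Omega B(A^{\otimes n})\to A^W$ correspond to \emph{twisting cochains}, that is, elements $t\in R_{\ge1}$ of degree $1$ with $Dt=t^2$.
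\item Natural equivariant derivation homotopies between $t$ and $t'$ correspond to elements $h\in1+R_{\ge1}$ of degree $0$ with $Dh=th-ht'$.
\end{itemize}
Elements of $R_{\geq1}$ automatically take values in $\bar A$, by naturality for $\pt\to X$.

Taking $X=S^0$ and evaluating at $v$ gives a length-preserving algebra map
\[ \res:R\longrightarrow C(S^0)^\vee . \]
Apply Lemma A.1 to each $C_q$, with $U^m=\Delta^m_+$. It shows that $\res$ is onto and that its kernel $I=\prod_qI_q$ is a differential ideal in which \emph{every $(I_q,D')$ is acyclic}.

The algebra $N^*S^0=\kk\times\kk$ is commutative, so its $n$-fold product $\cup$ is an invariant algebra map. The twisting cochain of $j\circ\cup\circ\alpha$, evaluated at $v$, is an element $\tau\in C_1(S^0)^\vee$ with
\[ D\tau=\tau^2,\qquad \tau(e_0\otimes[x])=(\cup x)(v)\quad\text{for }x\in\overline{A^{\otimes n}} . \]

\emph{A twisting cochain $t\in R$ defines a $G$-structure if and only if $\res t=\tau$.} To see this, note that $t$ defines a $G$-structure exactly when the natural chain map $\ell(x)=t(e_0\otimes[x])$ on $\overline{A^{\otimes n}}$ induces the same map as $\cup$ in cohomology. By Lemma A.1, and because $N^*S^0$ lies in degree zero, this is equivalent to $\res\ell=\res\cup$. That in turn means $\res t=\tau$, since the elements $e_0\otimes[x]$ span the degree $-1$ part of $C_{\ge1}(S^0)$.

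\num{2.2 Proposition.} \emph{There is a natural $G$-structure on $N^*X$, and any two are joined by a natural equivariant derivation homotopy.}

\num{Proof.} Choose $t\in R_1$ of degree $1$ with $\res t=\tau$, and let $\omega=Dt-t^2$. Then
\[ \omega\in I_{\ge1},\qquad D\omega=t\omega-\omega t . \]
Suppose $\omega\in I_{\ge q}$. The second formula shows that $D'\omega_q=0$, so $\omega_q=D'u$ for some $u\in I_q$. Replacing $t$ by $t-u$ turns $\omega$ into $\omega-Du+tu+ut-u^2\in I_{\ge q+1}$ and does not change $\res t$. These corrections, for $q=1,2,\dots$, converge in $\prod R_q$ to a twisting cochain over $\tau$.

Let $t,t'$ be two twisting cochains over $\tau$. Start with $h=1$ and let $\omega=Dh-th+ht'$. Then
\[ \omega\in I_{\ge1},\qquad D\omega=t\omega+\omega t' . \]
If $\omega\in I_{\ge q}$, again $\omega_q=D'u$ with $u\in I_q$. Replacing $h$ by $h-u$ turns $\omega$ into $\omega-Du+tu-ut'\in I_{\ge q+1}$. The limit is the required homotopy. \eop

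\num{2.3 Proof of part 1.} By \cite[4.7]{Mu}, $N^*X$ has an $shc$ structure $\mu$ natural in $X$. Proposition 2.2 for $G=\pi$ gives a natural $\pi$-structure $\kappa$ and the asserted uniqueness. Both $\ev\kappa$ and $\alpha\mu^{(p)}$ are natural structures for $G=1$, $n=p$. By the same proposition they are homotopic, so $(N^*X,\mu,\kappa)$ is a $\pi$-$shc$ algebra. \eop

\num{2.4 The Jones map of a parallel pair.} Let $Z=(f,g:Y\toto X)$ be a parallel pair of spaces. A morphism of such pairs consists of maps $Y\to Y'$ and $X\to X'$ commuting with both arrows. Put $\CC Z=\CC(f^*,g^*:N^*X\toto N^*Y)$ and
\[ EZ=\{(y,\gamma)\in Y\times X^{[0,1]}\ :\ \gamma(0)=f(y),\ \gamma(1)=g(y)\}. \]
A space $X$ is identified with the pair $(\id,\id)$, for which these are $\CC N^*X$ and $LX$.

The spaces $Y\times X^q$ form a cosimplicial space. The first coface inserts $f(y)$ as $x_1$, the inner ones repeat a coordinate, and the last appends $g(y)$. Let $TZ=\bigoplus_qs^qT_qZ$, with $T_qZ=N^*(Y\times X^q)$ and differential $d'+b$ as in 1.2. Writing $\Delta^q=\{0\le t_1\le\dots\le t_q\le1\}$, the maps
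\[ \xi_q:\Delta^q\times EZ\to Y\times X^q,\qquad (t_1,\dots,t_q;y,\gamma)\mapsto(y,\gamma(t_1),\dots,\gamma(t_q)) \]
commute with the cofaces. Define $\psi:TZ\to N^*EZ$ by
\[ \langle\psi(s^qu),\sigma\rangle=(-1)^{q(q-1)/2}\,\langle\xi_q^*u,[\Delta^q]\times\sigma\rangle . \]
With the convention $\langle du,\sigma\rangle=\langle u,\partial\sigma\rangle$, the formula for $\partial([\Delta^q]\times\sigma)$ says that $\psi$ is a chain map.

The Jones map is $J=\psi\theta$, where $\theta:\CC\to T$ is a natural chain map of the form
\begin{equation}\label{theta}
\theta=\theta_0+\theta_1+\cdots,\qquad\theta_i(\CC_q)\subset T_{q-i},\qquad \theta_0(a_0\otimes\dots\otimes a_q)=a_0\times\dots\times a_q .
\end{equation}
For spaces, the Alexander--Whitney term $\theta_0$ is the map used in \cite{Jo}, and the higher terms are the correction of \cite{U}, written in this form in \cite[\S3.1]{MNO}. The next lemma shows that their choice is immaterial and that $J$ extends to parallel pairs.

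\num{2.5 Lemma.} \emph{A natural chain map of the form \eqref{theta} exists on the category of parallel pairs. Any two such maps on the category of spaces are naturally homotopic.}

\num{Proof.} Singular $m$-simplices of $Y\times X^r$ are the morphisms to $Z$ from
\[ U^m=\big(\Delta^m_+\toto(\Delta^m\times\{0,\dots,r+1\})_+\big), \]
where the arrows include the first and the last copy. For spaces, use $U^m=(\Delta^m\times\{0,\dots,r\})_+$ instead. In both cases $U^0$ is discrete, so $\CC_qU^0$ lies in internal degree zero. Write $[\ ,\ ]$ for the graded commutator. Lemma A.1 gives:

\vspace{1mm}
$(*)$ \emph{A natural map $\varphi:\CC_q\to T_r$ with $[d',\varphi]=0$ equals $[d',h]$ for a natural $h$, provided that $\varphi$ has non-zero internal degree or vanishes on discrete objects.}

\vspace{1mm}
For existence we solve $[d',\theta_{i+1}]=-[b,\theta_i]$ by induction on $i$. The right side is a cycle, since $[d',[b,\theta_i]]=[b,[b,\theta_{i-1}]]=0$, with $\theta_{-1}=0$. Its internal degree is $-i$. For $i=0$ it vanishes on discrete objects, where cochains are functions and $\theta_0$ commutes with all faces. So $(*)$ applies at every step.

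For uniqueness, the first non-zero term of the difference of two solutions lowers length by some $i\ge1$. It commutes with $d'$ and has internal degree $-i$, so it equals some $[d',h_i]$. Subtract $[d'+b,h_i]$ and repeat. The homotopy $\sum h_i$ is a finite sum on each $\CC_q$, because $h_i$ lowers length by $i$. \eop

\vspace{3mm}
Let $\Gamma:W\otimes_G(N^*E)^{\otimes n}\to N^*E$ be a chain map, natural in the unpointed space $E$, such that $\Gamma(e_0\otimes-)$ induces the cup product. For $G=1$ we take the cup product itself. For $G=\pi$ we take the map that defines the Steenrod operations of $H^*E$ through \eqref{ops}, with $H\Gamma$ in place of $\Theta$ \cite[\S\S7--8]{Ma}.

A natural $G$-structure on cochains commutes with $f^*$ and $g^*$. It therefore defines $\Theta$ for every parallel pair of spaces.

\num{2.6 Proposition.} \emph{For every natural $G$-structure and every parallel pair $Z$,}
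\[ HJ\circ\Theta=H\Gamma\circ H(\id\otimes J^{\otimes n})\ :\ H\big(W\otimes_G(\CC Z)^{\otimes n}\big)\longrightarrow H^*EZ . \]

\num{Proof.} A singular $m$-simplex of $EZ$ is exactly a morphism to $Z$ from the pair of end inclusions
\[ U^m=\big(\Delta^m_+\toto(\Delta^m\times[0,1])_+\big). \]
The five functors obtained by applying $W\otimes_G-$ to \eqref{zig} send componentwise homotopy equivalences to quasi-isomorphisms, so they are admissible. Both sides of the equation are induced by zigzags of these functors ending with a natural chain map to $N^*EZ$. By Corollary A.2 it is enough to compare the two sides in degree $0$ for $Z=U^0$. Collapsing the interval is a componentwise homotopy equivalence $U^0\to S^0$, so by naturality we may take $Z=S^0$.

The complex $W\otimes_G(\CC N^*S^0)^{\otimes n}$ lies in degrees $\le0$. Its degree $0$ part is spanned by the cocycles $e_0\otimes a_1\otimes\dots\otimes a_n$ with $a_i\in N^*S^0$ of length zero. In length zero $J$ is $\pr^*$, where $\pr:EZ\to Y$ is the projection. By \eqref{zero} the left side gives $\pr^*(a_1\cdots a_n)$, and the right side gives $\pr^*a_1\cdots\pr^*a_n$. These are equal. \eop

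\num{2.7 Proof of part 2.} Apply 2.6 to $Z=(\id,\id:X\toto X)$. By 2.5 the resulting $HJ$ is the Jones homomorphism of $X$. For $G=\pi$, evaluation on $e_i\otimes x^{\otimes p}$ gives
\[ HJ(D_ix)=D_i(HJ\,x)\qquad\text{for all }i, \]
so $HJ$ commutes with all the operations \eqref{ops}. For $G=1$, $n=2$ and the structure $\alpha\mu$, the proposition says that $HJ$ is multiplicative. \eop

\head{\S3 -- Theorem C and the Cartan formula.}

\vspace{3mm}
Nothing in this section is needed for Theorem B.

\num{3.1 Proof of Theorem C.} Consider the morphisms of parallel pairs
\[ (\pt\toto X)\longrightarrow(X\toto X)\longrightarrow(X\toto\pt). \]
The functor $E$ sends them to $\Omega X\to LX\to X$, and $\CC$ sends them to $\rho$ and $\iota$. The three Jones maps are $\bar J$, $J$ and the identity of $N^*X$. Since $\Theta$ is natural in the pair, $H\rho$ and $H\iota$ commute with the operations \eqref{ops}. By 2.6 so do the three Jones maps. In particular the operations on $H^*X$ are the usual ones. \eop

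\num{3.2 Example.} \emph{The Cartan formula can fail on the Hochschild homology of a $\pi$-$shc$ algebra.}

Let $p=2$ and $A=\kk\oplus V$, with $V^2=0$ and $d=0$, where $V$ has a basis $a,a',c$ in degrees $2,2,3$. As $A$ is commutative, its product $m_A$ gives an $shc$ structure $\mu=\Omega B(m_A)$, and the product of $HH_*A$ is the shuffle product. Let $y=1[a]$ and $y'=1[a']$ in $HH_*A$, and let $x=\rho(yy')=[a|a']+[a'|a]$.

In $C=W\otimes_\pi B(A^{\otimes2})$ consider the degree $2$ cycle $z=e_2\otimes\sh(x\otimes x)$. It is not a boundary modulo the subcomplex $C'=W_0\otimes_\pi B(A^{\otimes2})$. Indeed, $\sh$ induces a quasi-isomorphism $(W/W_0)\otimes_\pi(BA)^{\otimes2}\to C/C'$. The differential of $BA$ is zero, and the tensor square of a linear form with value $1$ on $x$ sends $e_2\otimes x\otimes x$ to the generator of $H_2(\pi;\kk)$. So there is a linear form $u$ on $C^2$ which vanishes on boundaries and on $C'$, with $u(z)=1$.

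Let $t^0:C\to V$ be the twisting cochain of $j\,m_A\,\alpha$. Since $V^2=0$, the map $t=t^0+u(-)c$ is also a twisting cochain. The corresponding $\kappa$ satisfies $\ev\kappa=m_A\alpha=\alpha\mu$, so $(A,\mu,\kappa)$ is a $\pi$-$shc$ algebra.

The map $\kappa$ takes values in the subalgebra $A'=\kk\oplus\Hom(W,V)$, which is quasi-isomorphic to $A^W$ and may replace it in \eqref{zig}. Then $\rho$ maps \eqref{zig} to the same zigzag of bar constructions. There $B\alpha$ has an equivariant section $\eta$, the unit of the cobar-bar adjunction, and the length one component of $B\kappa\circ\eta$ is $t$. Taking the length one component and evaluating on $W$ is a chain map $W\otimes_\pi BA'\to sV$. On $W\otimes_\pi BA$ it is the length one component of $\epsilon\otimes\id$. Hence the length one component of $\rho\,Sq^0(yy')=\rho\,D_2(yy')$ is $[t(z)]=[c]\ne0$.

The Cartan formula would give $Sq^0(yy')=\sum_iSq^iy\cdot Sq^{-i}y'$. The terms with $i\ne0$ vanish, by Theorem A and $y^2=y'^2=0$. The image under $\rho$ of the remaining term is a shuffle product of two elements of degree $1$, so it is a sum of words of length two. The formula therefore fails.

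\head{Appendix A -- Acyclic models.}

\vspace{3mm}
Let $U^\bullet$ be a cosimplicial object in a category. For an object $Z$, let $SZ$ be the simplicial set of morphisms $U^\bullet\to Z$. A contravariant functor $F$ to complexes, possibly unbounded, is \emph{admissible} if $F(U^0)\to F(U^m)$ is a quasi-isomorphism for all $m$. Let $\Nat(F,N^*S)$ be the complex of natural linear maps $F(Z)\to N^*SZ$ of all degrees. Its $H^0$ consists of the natural chain maps up to natural homotopy.

\num{A.1 Lemma.} \emph{If $F$ is admissible, evaluation at the vertex $\id$ of $SU^0$ is a surjective quasi-isomorphism}
\[ \res:\Nat(F,N^*S)\longrightarrow F(U^0)^\vee . \]

\num{Proof.} Let $K_m=F(U^m)$, a simplicial object in complexes, and let $\bar K_m$ be its quotient by the images of the degeneracies. By the Yoneda lemma, a natural map $\varphi$ from $F$ to $m$-cochains is the same as a linear form $\lambda_m$ on $K_m$, through $\varphi(x)(\sigma)=\lambda_m(\sigma^*x)$. It takes values in normalized cochains exactly when $\lambda_m$ factors through $\bar K_m$. The differential of $\Nat$ sends $(\lambda_m)_m$ to $(\lambda_{m-1}b-(-1)^{|\varphi|}\lambda_md)_m$, where $b$ is the alternating sum of the faces. So $\Nat(F,N^*S)$ is the dual of the total complex $\bigoplus_ms^m\bar K_m$, and $\res$ is dual to the inclusion of $K_0$.

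By admissibility the simplicial graded vector space $HK_\bullet$ is constant. Normalization is exact, so $\bar K_m$ is acyclic for $m>0$. The quotient of the total complex by $K_0$ is thus an increasing union of finite extensions of acyclic complexes, and is acyclic. Dualizing over $\kk$ gives the result. \eop

\vspace{3mm}
A \emph{zigzag} from $F$ to $N^*S$ is a sequence of admissible functors $F=F_0,\dots,F_l$ together with a natural chain map $F_l\to N^*S$ and, for each $i$, either a natural chain map $F_{i-1}\to F_i$ or a natural quasi-isomorphism $F_{i-1}\leftarrow F_i$. It induces a natural map $HF(Z)\to H^*SZ$.

\num{A.2 Corollary.} \emph{Two zigzags from $F$ to $N^*S$ which induce the same map on $H^0F(U^0)$ induce the same map on $HF(Z)$ for every $Z$.}

\num{Proof.} By A.1, a natural quasi-isomorphism of admissible functors induces a quasi-isomorphism on $\Nat(-,N^*S)$. So a natural chain map to $N^*S$ factors, up to natural homotopy, through any backward arrow. Working from the right, we replace each zigzag by a single natural chain map $\varphi:F\to N^*S$ with the same effect in cohomology. By A.1 again, the natural homotopy class of $\varphi$ is determined by the class of $\res\varphi$ in $H^0(F(U^0)^\vee)=(H^0F(U^0))^\vee$. That class depends only on the map induced by $\varphi$ on $H^0F(U^0)$. \eop

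\end{document}
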